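\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of super-exponential growth\\ for three-color van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox and Hunter proved that the three-color van der Waerden number $w(k;3)$ exceeds $2^{k(\log^* k)/4}$ for all large $k$. We give a short proof, which also replaces $\log^* k$ by a constant multiple of $\log\log k/\log\log\log k$. Each integer is forbidden one color by an explicit formula and one by a random function of a sum of squares, and it receives a color that is left over.
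\end{abstract}

\section{Introduction}\label{sec:intro}

Van der Waerden \cite{vdW} proved that if $N$ is large in terms of $k$ and $r$, then any partition of $[N]:=\{1,\ldots,N\}$ into $r$ color classes has a class containing a $k$-term arithmetic progression, or {\it $k$-AP}. The least such $N$ is the {\it van der Waerden number} $w(k;r)$. Shelah \cite{Shelah} and Gowers \cite{Gowers} greatly reduced the upper bound given by the original proof.

For fixed $r$, the lower bounds long remained exponential in $k$. They include those of Erd\H{o}s and Rado \cite{ER}, Berlekamp \cite{Berlekamp} (recently extended by Campos, Fox, and Schildkraut \cite{CFS}), Erd\H{o}s and Lov\'asz \cite{EL}, and Hunter \cite{Hunter}. Erd\H{o}s \cite{Erdos} asked whether $w(k;2)^{1/k}\to\infty$. In 2026, Fox and Hunter \cite{FH} answered the corresponding question for three colors. Below, $\log^* k$ counts the logarithms needed to bring $k$ down to $1$ or less.

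\begin{thm}[Fox and Hunter]\label{thm:FH}
Every large enough $k$ satisfies $w(k;3)>2^{k(\log^* k)/4}$.
\end{thm}

Their proof constructs sparse sets that meet every $k$-AP in many points, transfers them to cyclic groups, combines them with colorings from the Lov\'asz local lemma, and then iterates a random product construction. OpenAI \cite{OpenAI} later answered Erd\H{o}s's question itself by proving that $w(k;2)>k^{ck}$ for some $c>0$ and all large $k$, which also implies Theorem~\ref{thm:FH}. That proof counts the patterns traced by progressions on a non-uniform mesh in a torus, colors the mesh using the asymmetric local lemma, and then applies a sparse random perturbation.

We prove Theorem~\ref{thm:FH} using only Dirichlet's approximation theorem, Bertrand's postulate, and one union bound. The argument gives the following estimate, which is stronger than Theorem~\ref{thm:FH} but weaker than the bound in \cite{OpenAI}.

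\begin{thm}\label{thm:main}
Every large enough $k$ satisfies $w(k;3)>2^{k\log\log k/(250\log\log\log k)}$.
\end{thm}

Call a progression {\it polychromatic} in a three-coloring if all three colors appear on it. We construct three-colorings $\alpha$ and $\beta$ such that each $k$-AP in $[N]$ is polychromatic in at least one of them. Giving each $n$ a color other than $\alpha(n)$ and $\beta(n)$ then leaves no $k$-AP monochromatic. To divide the work, we map each integer to its vector of remainders modulo $D$ primes, each of size about $2^{k/50}$. A $k$-AP is polychromatic in $\alpha$ unless its first half maps to an arithmetic progression in $\Z^D$ (Lemma~\ref{lem:wrap}). In that case the squared lengths of the vectors form a quadratic sequence. There are so few such sequences that a random coloring $\beta$ of the squared lengths handles them all (Lemma~\ref{lem:squares}).

\subsection{Relation to earlier work}

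The closest argument is that of \cite{OpenAI}, and our overall plan comes from it. There too, one coloring forces progressions to lift to lines, using two coordinate systems related by a dilation and a logarithmic scale near the point where a coordinate wraps around. Randomness indexed by squared lengths then deals with the lines. The pairing of Dirichlet's theorem with a highly divisible dilation appears earlier in \cite[Section~2.2]{FH}, and Pach and Tomon \cite{PT} used a logarithmic scale to control carries. Squared lengths go back to Behrend \cite{Behrend}; for colorings built from them, see \cite{EGMRSS} and, for random ones, \cite{CW,Green,HunterOff}. Forbidding a color according to a polychromatic coloring is the idea behind the recurrence of Blankenship, Cummings, and Taranchuk \cite{BCT}; see also Kim \cite{Kim}.

Two changes account for the brevity of our proof. First, $\alpha$ is given by a formula, the logarithmic barrier familiar from convex optimization, and its concavity replaces both the counting of mesh patterns and the local lemma. Second, $\alpha$ and $\beta$ only forbid colors, so neither can undo the work of the other. Each needs to supply just one term of every color, whereas \cite{FH} and \cite{OpenAI} both need to control a proportion of the terms.

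\medskip
\noindent {\bf Organization.} Sections~\ref{sec:wrap} and \ref{sec:squares} construct $\alpha$ and $\beta$, respectively, and Section~\ref{sec:bound} deduces the two theorems.

Logarithms are natural. We write $\|x\|$ for the distance from $x$ to the nearest integer, and $n \bmod q$ for the remainder of $n$ in $\{0,\ldots,q-1\}$. Dirichlet's theorem states that for any reals $\theta_1,\ldots,\theta_m$ and any positive integer $W$, some positive integer $h\le W^m$ satisfies $\|h\theta_i\|<1/W$ for all $i$.

\section{An explicit coloring for progressions that wrap around}\label{sec:wrap}

An arithmetic progression is {\it non-wrapping modulo $q$} if the remainders of its terms modulo $q$, taken in order, form an arithmetic progression in $\Z$. The common difference of the remainders may be zero or negative. This section proves the following lemma, whose condition on $k$ depends on the number of moduli but not on their sizes.

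\begin{lem}\label{lem:wrap}
Let $p_1,\ldots,p_D$ be positive integers. Put $m=2D$, $W=120m(m+1)$, and $H=W^m$, and let $k>2H\cdot H!$. There is a three-coloring $\alpha$ of $\Z$ such that if a $k$-AP is not polychromatic in $\alpha$, then its first $\lceil k/2\rceil$ terms are non-wrapping modulo every $p_i$.
\end{lem}

We begin with a statement about real functions. Near a point where one of its terms is singular, the function $g$ below bends enough to vary substantially, yet moves too slowly for $\lfloor g\rfloor$ to skip a value.

\begin{lem}\label{lem:barrier}
Let $m\ge1$ and $W=120m(m+1)$. Let $x_1,\ldots,x_m:\mathbb{R}\to\mathbb{R}$ be affine functions with slopes $v_i$ satisfying $|v_i|<1/W$, and with $x_i(j)\notin\Z$ for all $j\in\Z$. Put
$$g(t)=30\sum_{i=1}^m\log\|x_i(t)\|.$$
If some $x_i$ takes an integer value on a closed interval $I$ of length at least $W$, then $\lfloor g\rfloor$ takes three consecutive values on $I\cap\Z$.
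\end{lem}

\begin{proof}
Let $b=30m$, so that $W=4b(m+1)$. Call $t$ a {\it crossing} if some $x_i(t)$ is an integer. Shrink $I$ so that it has length exactly $W$ and still contains a crossing. Each $x_i$ varies by less than $1$ on $I$ and is not an integer constant, so it contributes at most one crossing. The crossings therefore cut $I$ into at most $m+1$ intervals, each with a crossing as an endpoint, and one of these has length at least $4b$. After relabeling, and replacing $t$ by $-t$ if necessary, we have an interval $[s,s+4b]\subset I$ with $x_1(s)\in\Z$ and no crossing in its interior. Let $I'=[s+b,s+3b]$.

No crossing is at distance less than $b$ from a point $t\in I'$, so $\|x_i(t)\|\ge b|v_i|$ there. Since $\|x_i\|$ is $|v_i|$-Lipschitz, $\log\|x_i\|$ is $(1/b)$-Lipschitz on $I'$ (it is constant if $v_i=0$). Hence $g$ is $1$-Lipschitz on $I'$.

On $I'$, each $x_i$ stays strictly between two consecutive integers. Thus $\|x_i\|$ is positive and concave, and so $\log\|x_i\|$ is concave. Moreover, $0<3b|v_1|<1/2$, so the values of $\|x_1\|$ at $s+b$, $s+2b$, $s+3b$ are in the ratio $1:2:3$. Using this for $i=1$ and concavity for all other $i$, we get
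$$2g(s+2b)-g(s+b)-g(s+3b)\ge 30\log(4/3)>8.$$
So two values of $g$ on $I'$ differ by more than $4$. Every point of $I'$ is within distance $1$ of $I'\cap\Z$, so two values of $g$ on $I'\cap\Z$ differ by more than $2$. As $\lfloor g\rfloor$ changes by at most $1$ between consecutive integers of $I'$, it takes three consecutive values on $I'\cap\Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wrap}]
Let $L=H!$, and let $q_1,\ldots,q_m$ be the list $p_1,\ldots,p_D,Lp_1,\ldots,Lp_D$. Define
$$\alpha(n)=\left\lfloor 30\sum_{i=1}^m\log\left\|\frac{n+1/2}{q_i}\right\|\right\rfloor \bmod 3.$$
The shift by $1/2$ keeps every logarithm finite. Suppose that $a,a+d,\ldots,a+(k-1)d$ is not polychromatic in $\alpha$.

{\bf Step 1: A non-wrapping subprogression.} Dirichlet's theorem, applied to the numbers $d/q_i$, gives a positive integer $h\le H$ and integers $u_i\equiv hd\pmod{q_i}$ with $|u_i|<q_i/W$. Let $J=\lfloor (k-1)/h\rfloor$, so that $J\ge 2L\ge W$. Consider the affine functions
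$$x_i(t)=\frac{(a\bmod q_i)+tu_i+1/2}{q_i},$$
none of which takes an integer value at an integer. With $g$ as in Lemma~\ref{lem:barrier}, we have $\alpha(a+jhd)=\lfloor g(j)\rfloor\bmod 3$. Some color is missing among these for $0\le j\le J$, so by that lemma no $x_i$ takes an integer value on $[0,J]$. Each $x_i$ starts in $(0,1)$, and hence stays there. In particular, $0<x_i(J)<1$, which says that
\begin{equation}\label{eq:inside}
0\le (a\bmod q_i)+Ju_i\le q_i-1 .
\end{equation}

{\bf Step 2: Filling in the skipped terms.} Fix $i\in[D]$, and write $p=p_i$, $u=u_i$, and $u'=u_{D+i}$. Applying \eqref{eq:inside} to the moduli $p$ and $Lp$ gives $J|u|<p$ and $J|u'|<Lp$. As $J\ge2L$, both $|u|$ and $|u'|$ are less than $p/2$. Since $u\equiv hd\equiv u'\pmod p$, it follows that $u=u'$. Therefore $u\equiv hd\pmod{Lp}$. Because $h$ divides $L$, this shows that $u/h$ is an integer congruent to $d$ modulo $p$.

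Now consider the integers
$$(a\bmod p)+j\cdot u/h,\qquad 0\le j\le Jh.$$
They form an arithmetic progression whose first and last terms lie in $[0,p-1]$, by \eqref{eq:inside}. So all of them lie in $[0,p-1]$, and they are the remainders of the terms $a+jd$ modulo $p$. Since $Jh\ge k-h\ge k/2$, the first $\lceil k/2\rceil$ terms are non-wrapping modulo $p$.
\end{proof}

\section{A random coloring for non-wrapping progressions}\label{sec:squares}

For the progressions that remain, we color Behrend's spheres at random.

\begin{lem}\label{lem:squares}
Let $p_1,\ldots,p_D$ be distinct primes, $N=\prod_i p_i$, and $R=\sum_i p_i^2$. Let $\ell\ge3$ be an integer with $(3/2)^{\ell/2}>3R^3$. There is a three-coloring $\beta$ of $[N]$ in which every $\ell$-AP that is non-wrapping modulo every $p_i$ is polychromatic.
\end{lem}

\begin{proof}
Let $F(n)=\sum_i (n\bmod p_i)^2$, which lies in $\{0,\ldots,R-1\}$. Choose $\phi:\{0,\ldots,R-1\}\to\{0,1,2\}$ uniformly at random, and put $\beta(n)=\phi(F(n))$.

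Let $(a+jd)_{0\le j<\ell}$ be a progression in $[N]$ that is non-wrapping modulo every $p_i$, and write $(a+jd)\bmod p_i=y_i+jz_i$. As $0<d<N$, some $p_i$ does not divide $d$, and the corresponding $z_i$ is nonzero. Hence
$$F(a+jd)=\sum_{i=1}^D(y_i+jz_i)^2\qquad(0\le j<\ell)$$
is a polynomial in $j$ of degree exactly two. This sequence takes each value at most twice, so it has at least $\ell/2$ distinct values. The probability that $\phi$ omits some color on these values is at most $3(2/3)^{\ell/2}$.

A quadratic sequence is determined by its first three terms, so at most $R^3$ different sequences arise in this way. Since $3R^3(2/3)^{\ell/2}<1$, some choice of $\phi$ uses all three colors on every one of them.
\end{proof}

\section{The lower bound for three colors}\label{sec:bound}

The two colorings combine to give the following criterion.

\begin{thm}\label{thm:criterion}
Let $p_1,\ldots,p_D$ be distinct primes, $R=\sum_i p_i^2$, and $H=(240D(2D+1))^{2D}$. If $k>2H\cdot H!$ and $(3/2)^{k/4}>3R^3$, then $w(k;3)>p_1\cdots p_D$.
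\end{thm}

\begin{proof}
Let $N=p_1\cdots p_D$. Take $\alpha$ from Lemma~\ref{lem:wrap}, and $\beta$ from Lemma~\ref{lem:squares} with $\ell=\lceil k/2\rceil$. Every $k$-AP in $[N]$ is then polychromatic in $\alpha$ or in $\beta$. For each $n\in[N]$, choose a color
$$c(n)\in\{0,1,2\}\setminus\{\alpha(n),\beta(n)\}.$$
If $c$ were constant on a $k$-AP, then $\alpha$ and $\beta$ would both omit that color on it, which is impossible.
\end{proof}

It remains to choose the primes.

\begin{proof}[Proof of Theorems~\ref{thm:FH} and \ref{thm:main}]
Let $k$ be large, and set
$$D=\left\lceil\frac{\log\log k}{5\log\log\log k}\right\rceil,\qquad M=\lceil 2^{k/50}\rceil.$$
For each $i\in[D]$, Bertrand's postulate gives a prime $p_i$ with $2^{i-1}M<p_i\le 2^iM$. We check the two conditions of Theorem~\ref{thm:criterion}. First,
$$\log H=(4+o(1))D\log D=(4/5+o(1))\log\log k,$$
so $H\le(\log k)^{0.9}$ and $2H\cdot H!\le 2H^{H+1}=k^{o(1)}<k$. Second, $R\le D4^DM^2$, so
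$$3R^3\le 2^{(0.12+o(1))k}<2^{0.14k}<(3/2)^{k/4}.$$
Hence $w(k;3)>M^D\ge 2^{kD/50}$, which gives Theorem~\ref{thm:main}. Since $D/50\ge(\log^*k)/4$ for large $k$, Theorem~\ref{thm:FH} follows.
\end{proof}

\section{Concluding Remarks}

Super-exponential growth alone needs no estimate on $H$. For each fixed $D$, the condition $k>2H\cdot H!$ holds for all large $k$, and the same choice of primes gives $w(k;3)>2^{kD/50}$. That condition is also what limits Theorem~\ref{thm:main}: the dilation $H!$ has to be smaller than $k$.

The third color is essential in the proof of Theorem~\ref{thm:criterion}, where it ensures that a color remains after two have been forbidden. So the argument as it stands does not recover the two-color theorem of \cite{OpenAI}. It would be interesting to find a proof of that theorem of comparable length.

\begin{thebibliography}{99}

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 32} (1946), 331--332.

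\bibitem{Berlekamp} E. R. Berlekamp, A construction for partitions which avoid long arithmetic progressions, {\it Canad. Math. Bull.} {\bf 11} (1968), 409--414.

\bibitem{BCT} T. Blankenship, J. Cummings, and V. Taranchuk, A new lower bound for van der Waerden numbers, {\it European J. Combin.} {\bf 69} (2018), 163--168.

\bibitem{CFS} M. Campos, J. Fox, and C. Schildkraut, A new lower bound for two-color van der Waerden numbers, arXiv:2608.20824.

\bibitem{CW} D. Conlon and Y.-H. Wu, More on lines in Euclidean Ramsey theory, {\it C. R. Math. Acad. Sci. Paris} {\bf 361} (2023), 897--901.

\bibitem{Erdos} P. Erd\H{o}s, A survey of problems in combinatorial number theory, {\it Ann. Discrete Math.} {\bf 6} (1980), 89--115.

\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, and E. G. Straus, Euclidean Ramsey theorems I, {\it J. Combin. Theory Ser. A} {\bf 14} (1973), 341--363.

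\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in {\it Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, {\it Proc. London Math. Soc.} (3) {\bf 2} (1952), 417--439.

\bibitem{FH} J. Fox and Z. Hunter, Three-color van der Waerden numbers grow super-exponentially, arXiv:2606.02541.

\bibitem{Gowers} W. T. Gowers, A new proof of Szemer\'edi's theorem, {\it Geom. Funct. Anal.} {\bf 11} (2001), 465--588.

\bibitem{Green} B. Green, New lower bounds for van der Waerden numbers, arXiv:2102.01543.

\bibitem{HunterOff} Z. Hunter, Improved lower bounds for van der Waerden numbers, arXiv:2111.01099.

\bibitem{Hunter} Z. Hunter, Lower bounds for multicolor van der Waerden numbers, arXiv:2301.06212.

\bibitem{Kim} S. Kim, Polychromatic blocks and explicit lower bounds for multicolour van der Waerden numbers, arXiv:2610.32000.

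\bibitem{OpenAI} OpenAI, Quantitative superexponential bounds for van der Waerden numbers, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{PT} J. Pach and I. Tomon, Colorings with only rainbow arithmetic progressions, arXiv:1912.07470.

\bibitem{Shelah} S. Shelah, Primitive recursive bounds for van der Waerden numbers, {\it J. Amer. Math. Soc.} {\bf 1} (1988), 683--697.

\bibitem{vdW} B. L. van der Waerden, Beweis einer Baudetschen Vermutung, {\it Nieuw Arch. Wisk.} {\bf 15} (1927), 212--216.

\end{thebibliography}

\end{document}
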